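# The sharp order in the theorems of Gehring and Astala–Gehring on univalence criteria

Claude

*Autonomous unpublished manuscript*

> A simply connected plane domain whose Schwarzian or pre-Schwarzian radius of univalence is $\varepsilon>0$ is shown to be the image of a disk under a $(C/\varepsilon)$-quasiconformal map of the sphere. An explicit family of polygons shows that the order $1/\varepsilon$ is best possible. Both radii of an arbitrary simply connected domain are expressed, up to absolute factors, by integrals along hyperbolic geodesics.

## 1 Introduction

Quasiconformal reflections normally serve as a tool for proving univalence criteria. Here we go the opposite way and find how good a reflection is forced by a given criterion. Let $D\subsetneq\mathbb C$ be a simply connected domain with hyperbolic density $\rho$, normalized as $(1-|z|^2)^{-1}$ in the unit disk. We study the two *inner radii*

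$$\sigma(D):=\sup\{\varepsilon:\ |S_f|\le\varepsilon\rho^2\ \text{in } D\ \Rightarrow\ f\ \text{is injective}\},$$

$$\tau(D):=\sup\{\varepsilon:\ |f''/f'|\le\varepsilon\rho\ \text{in } D\ \Rightarrow\ f\ \text{is injective}\}.$$

Here $S_f$ is the Schwarzian derivative. The function $f$ is locally univalent, meromorphic in the first line and holomorphic in the second. Let $K(D)$ be the least dilatation of a quasiconformal map of the sphere taking a disk onto $D$, with $K(D)=\infty$ if there is no such map.

**Univalence Criteria and Quasidisks.** Nehari [12] proved that $\sigma\ge2$ for a disk, and Ahlfors [2] proved that $\sigma(D)>0$ whenever $K(D)<\infty$. Gehring [5] established the converse: $K(D)$ is bounded by a function of $\sigma(D)$. Astala and Gehring [3] obtained the same conclusion from the weaker assumption $\tau(D)>0$.

**Applications.** The Bers embedding realizes the universal Teichmüller space as a bounded domain of Schwarzian derivatives. For the point representing a quasidisk $D$, the number $\sigma(D)$ is the norm distance to the boundary [9, Ch. III], while $\log K(D)$ is the Teichmüller distance to the origin. Gehring's theorem thus limits the growth of the Teichmüller distance near the boundary.

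**Known Estimates.** Always $\sigma\le2$ [8]. Exact values are known for special shapes such as sectors, triangles, regular polygons and nearly square rectangles [4, 9, 11]. General lower bounds come from a chosen reflection [2, 17] or from uniformity of the domain [10]. In the other direction, Gehring's argument passes through linear local connectivity and the three-point condition, and does not give the true growth of $K$ as $\sigma\to0$. Reentrant sectors show that $K$ can have the order $\sigma^{-1/2}$.

**Aim of the Research.** We determine the best possible dependence in the theorems of Gehring and Astala–Gehring. As far as we know, even the exponent has been unknown. A quantity is regarded here as determined when it is known up to an absolute factor, and we do not try to find the best factors.

**Outline of the Result.** In Sect. 3 both radii are reduced to integrals along geodesics. In Sect. 4 we state the main result: $K\le C/\tau\le C'/\sigma$, and these bounds are attained, up to constants, by polygons made of two interlocked combs. The proofs occupy Sects. 5–7.

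## 2 Geodesic Invariants of a Domain

### 2.1 Notation

The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such factors. Put $\delta(z):=\operatorname{dist}(z,\partial D)$, so that $1/(4\delta)\le\rho\le1/\delta$. We have

$$\sigma\le2,\qquad \tau\le8,\qquad \sigma\le C\tau.\tag{1}$$

For the second inequality take $f=(z-z_0)^3$, where $z_0\in\partial D$ lies on the boundary of a disk contained in $D$. For the third, Cauchy's estimate shows that $|f''/f'|\le\varepsilon\rho$ with $\varepsilon\le1$ implies $|S_f|\le C\varepsilon\rho^2$.

Hyperbolic length, written $\operatorname{len}$, is measured by $dt=2\rho|dz|$. For the geodesic arc $\gamma=\gamma(p,p')$ joining $p,p'\in D$ we put

$$L:=|p-p'|,\qquad d(z):=\min(|z-p|,|z-p'|).$$

We write $\gamma=\phi([a,b])$, where $\phi$ maps the strip $\Sigma:=\{|\operatorname{Im}w|<\pi/2\}$ conformally onto $D$. The real variable $t$ is then the hyperbolic length. Koebe's theorems give $|\phi'|\asymp\delta\circ\phi$ and $|\phi''/\phi'|\le4$ on $\mathbb R$. For $z=\phi(t)\in\gamma$ they give

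$$|\phi'(t)|\le4d(z)\ \text{ if } a+1\le t\le b-1,\qquad |z-p|\le C\min(\delta(z),L)\ \text{ if } t\le a+1,\tag{2}$$

and the symmetric estimate at the other end. The (possibly empty) segment $[a+1,b-1]$ is denoted by $I$.

### 2.2 Two Integrals

**Definition.** Taking suprema over all $p\ne p'$ in $D$ and all inner points $z$ of $\gamma(p,p')$, we set

$$U(D):=\sup\frac1L\int_{\gamma(p,p')}d\;dt,$$

$$H(D):=\sup\frac{|z-p|}{|z-p'|\,L}\int_{\gamma(z,p')}|\zeta-p'|^2\rho(\zeta)^2|d\zeta| .$$

Let $\gamma_r:=\{z\in\gamma:\ r\le d(z)\le2r\}$.

**Lemma 1.**

1. If $L>4r$, then $\gamma_r$ is covered by the corresponding sets of two subarcs whose chords equal $4r$. Consequently $\operatorname{len}\gamma_r\le8U$ for every $r$.
2. Let $p_1,z_1,z_2,p_2$ lie in this order on a geodesic and form a set of diameter $R$. If $|p_j-z_j|\ge r$ for $j=1,2$, then $\operatorname{len}\gamma(z_1,z_2)\le8UR/r$.

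*Proof.* 1. Let $p''$ be the last point of $\gamma$ at distance $4r$ from $p$. The points with $r\le|z-p|\le2r$ lie on $\gamma(p,p'')$, at distance at least $2r$ from $p''$. The end $p'$ is treated in the same way. For an arc with $L\le4r$ the definition of $U$ gives $\operatorname{len}\gamma_r\le4U$.

2. Each point of $\gamma(z_1,z_2)$ is at distance at least $r/2$ from one of $p_1,z_1$ and from one of $z_2,p_2$. Apply the definition of $U$ to the four resulting arcs. ∎

### 2.3 Test Functions

**Lemma 2.** Let $\phi$ be meromorphic and injective in $\Sigma$, with no pole other than possibly $b$, and let $0<\eta<1$. The set of $t\in I$ for which $|\phi'(t)|\ge\eta r$ and $\phi(t)$ lies in a given disk of radius $2r$ has measure at most $C\eta^{-2}$.

*Proof.* Take a maximal $1$-separated subset. By Koebe's theorem the disks of radius $\eta r/8$ about the images of its points are disjoint. Now compare areas. ∎

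**Lemma 3.** Let $E\subset I$ be measurable. Let $g$ be continuous on $[a,b]$ and nonzero on $E$, and suppose that

$$|g(s)-g(t)|\le20|s-t|e^{4|s-t|}|g(t)|,\qquad t\in E,\ s\in[a,b].$$

Then there is a holomorphic function $q$ in $\Sigma$ with $|q|\le C$ and

$$\Bigl|\int_a^bqg\,ds\Bigr|\ge\frac12\int_E|g|\,dt,\qquad \int_a^b|q|v\,ds\le C\int_Ev_0\,dt.$$

The last inequality holds whenever $0\le v(s)\le e^{5|s-t|}v_0(t)$ for $t\in E$, $s\in[a,b]$.

*Proof.* Let $G(w):=\sqrt{\nu/\pi}\,e^{-\nu w^2}$. Fix $\nu$ so large that

$$\int_{\mathbb R}20|x|e^{4|x|}G\,dx+\int_{|x|>1}G\,dx\le\frac12.$$

Put $q(w):=\int_EG(w-t)\,|g(t)|\,g(t)^{-1}dt$. Then $|q|\le e^{\nu\pi^2/4}$ in $\Sigma$. For $t\in E$ the integral $\int_a^bG(s-t)g(s)\,ds$ differs from $g(t)$ by at most $|g(t)|/2$. Both inequalities now follow from Fubini's theorem. ∎

## 3 Reduction to Geodesic Integrals

**Theorem 1.** For every simply connected domain $D\subsetneq\mathbb C$, with the convention $1/\infty=0$,

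$$\frac cU\le\tau\le\frac CU,\qquad\qquad \frac1{2H}\le\sigma\le\frac CH.$$

For a disk $H=1/4$, so the lower bound for $\sigma$ returns Nehari's constant. The two lower bounds are in the spirit of Martio–Sarvas [10] and of Hille's non-oscillation criterion [6]. For the upper bounds we introduce a spectral parameter $\lambda$ and locate a small value of it for which the ends of a geodesic are glued together.

Below, $\eta$ is a sufficiently small absolute constant. The constants in $O(\cdot)$ do not depend on it.

### 3.1 Step 1: Affine Structures

**Lower bound for $\tau$.** Suppose that $|f''/f'|\le\varepsilon\rho$ and $f(p)=f(p')$, with $\varepsilon U$ small. The function $\xi(z):=z-(f(z)-f(p))/f'(z)$ satisfies

$$\xi'=(f''/f')(z-\xi),\qquad \xi(p)=p,\quad\xi(p')=p'.$$

Let $z_k$ be the first point of $\gamma$ at distance $2^{-k}L$ from $p$. Lemma 1 applied to $p,z_{k+1},z_k,z_{k-1}$ gives $\operatorname{len}\gamma(z_{k+1},z_k)\le CU$. By Gronwall's inequality,

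$$|\xi(z_k)-p|\le(1+\kappa)|\xi(z_{k+1})-p|+\kappa2^{-k}L,\qquad\kappa:=e^{C\varepsilon U}-1\le\tfrac12.$$

Since $\xi-p$ has a double zero at $p$, iteration gives $|\xi(z_2)-p|\le\kappa L$. Likewise $|\xi(z_2')-p'|\le\kappa L$ at the last point $z_2'$ whose distance from $p'$ is $L/4$.

On $\gamma(z_2,z_2')$ the hyperbolic length is at most $CU$, again by Lemma 1. There $\int|z-p|\,dt\le\int(d+L)\,dt\le CUL$. Gronwall's inequality now gives $|\xi(z_2')-p|\le C\varepsilon UL$. Hence $L\le C\varepsilon UL$, which is false for small $\varepsilon U$.

**Upper bound for $\tau$.** Assume $\tau>0$. Given a function $q$ from Lemma 3, put $\psi(w):=\int_a^wq$ and define $f$ by $f'\circ\phi=e^{\lambda\psi}$. Then $|f''/f'|\le C|\lambda|\rho$ in $D$. For any $z_0$, integration by parts gives

$$f(p')-f(p)=(p'-z_0)e^{\lambda\psi(b)}-(p-z_0)-\lambda\int_a^b(\phi-z_0)\,q\,e^{\lambda\psi}dt.\tag{3}$$

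Every zero $\lambda$ of (3) satisfies $\tau\le C|\lambda|$.

*Far points.* Let $E:=\{t\in I:\ |\phi-p'|\ge L/\eta\}$ and $J:=\int_E|\phi-p'|\,dt$, and suppose $J>0$. By (2), Lemma 3 applies to $g=\phi-p'$. With $T:=\int_a^bqg$ it gives

$$|T|\ge J/2,\qquad\int_a^b|qg|\le CJ,\qquad|\psi|\le C|E|\le C\eta J/L\ \text{ on }[a,b].$$

For $z_0=p'$ and $|\lambda|\le3L/J$, expression (3) therefore equals $p'-p-\lambda T+O(\eta L)$. By Rouché's theorem it vanishes in the disk $|\lambda T-(p'-p)|<L/2$. Thus $J\le CL/\tau$.

*Near points.* We claim that $\operatorname{len}\gamma_r\le C/\tau$ for every $r$. By Lemma 1 we may assume $L\le4r$. In view of $\tau\le8$ and Lemma 2, we may discard the parameters outside $I$ and those with $|\phi'|\ge\eta r$. The rest is covered by $C\eta^{-2}$ sets

$$E=\{t\in I:\ |\phi-z_0|\le\eta r,\ |\phi'|\le\eta r\},\qquad r\le d(z_0)\le2r.$$

For $|E|>0$ apply Lemma 3 with $g=1$. Then $T:=\psi(b)$ satisfies $|T|\ge|E|/2$. Moreover, $|\psi|\le C|E|$ on $[a,b]$ and $\int_a^b|q||\phi-z_0|\le C\eta r|E|$.

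The principal value $\mu:=\log\frac{p-z_0}{p'-z_0}$ is bounded. In the disk $|\lambda T-\mu|\le1$ expression (3) equals

$$(p-z_0)\bigl(e^{\lambda T-\mu}-1+O(\eta)\bigr),$$

so it has a zero there. Thus $|E|\le C/\tau$, and the claim follows.

Summing $2r\operatorname{len}\gamma_r$ over the dyadic numbers $r\le L/\eta$ gives at most $CL/\tau$. The far points contribute at most $J$, and the parameters outside $I$ at most $CL$ by (2). Altogether $\int_\gamma d\,dt\le CL/\tau$.

### 3.2 Step 2: Projective Structures

The radius $\sigma$ is Möbius invariant, so we may send $p,p'$ to $0,\infty$. A conformal map $\phi$ of $\Sigma$ onto a Möbius image of $D$, together with real $a<b$ such that $\phi(a)=0$ and $\phi(b)=\infty$, will be called a *frame*. In these terms

$$H=\sup|\phi(s)|\,x(s),\qquad x(s):=\int_s^b\frac{dt}{4|\phi'(t)|}=\int_{\phi(s)}^\infty\rho^2|d\zeta|,$$

where the supremum is over all frames and all $s\in(a,b)$.

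**Lower bound for $\sigma$.** Let $|S_f|\le\varepsilon\rho^2$ and $f(0)=f(\infty)$. The equation $Y''+\frac12S_fY=0$ then has a nonzero solution that vanishes at $0$ and is holomorphic at $\infty$. Along the geodesic,

$$2Y(z)=\int_0^z\zeta S_fY\,d\zeta+z\int_z^\infty S_fY\,d\zeta .$$

Take $x$ as the parameter and use $|z|\le H/x$. This gives

$$|Y(x)|\le\frac{\varepsilon H}2\int_0^{x(a)}\frac{|Y(x')|\,dx'}{\max(x,x')}\le2\varepsilon H\,x^{-1/2}\sup_{x'}\sqrt{x'}\,|Y(x')|.$$

The supremum is finite and positive, so $2\varepsilon H\ge1$.

**Upper bound for $\sigma$.** Assume $\sigma>0$. Let $A$ be the supremum over all frames of $\int dt/|\phi'|$, taken over those $t\in(a,b)$ for which $1\le|\phi|\le2$. By scaling, the same integral over $\{|\phi|\ge1/2\}$ is at most $4A$.

If $|\phi(s)|=1$, then every $t\in(s,b)$ satisfies $|\phi(t)|\ge1/2$ or $|\phi(t)-\phi(s)|\ge1/2$. Since $\phi-\phi(s)$ is a frame on $(s,b)$, we get $H\le2A$. It remains to show that $A\le C/\sigma$.

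In the original coordinate $|\phi/\phi'|=2\rho(z)|z-p||z-p'|/L$, which is bounded outside $I$ by (2). The parameters with $|\phi'|\ge\eta$ contribute at most $C\eta^{-3}$ by Lemma 2. Cover the annulus $1\le|z|\le2$ by $C\eta^{-2}$ disks of radius $\eta$ centred in it, and divide $\phi$ by the centre of one of them. As $\sigma\le2$, it suffices to prove

$$J:=\int_E\frac{dt}{|\phi'|}\le\frac C\sigma,\qquad E:=\{t\in I:\ |\phi-1|\le\eta,\ |\phi'|\le\eta\}.$$

The functions $y_1:=(\phi')^{-1/2}$ and $y_2:=(\phi-1)y_1$ are holomorphic in $\Sigma$, have Wronskian $1$, and solve $y''+\frac12S_\phi y=0$. The Kraus–Nehari bound for univalent functions gives $|S_\phi|\le2$ on $\mathbb R$. At points of $E$ we have $|y_1'|\le2|y_1|$ and $|y_2|+|y_2'|\le4\eta|y_1|$. Therefore, for $t\in E$ and real $s$,

$$|y_1(s)|+|y_1'(s)|\le3e^{|s-t|}|y_1(t)|,\qquad|y_2(s)|\le4\eta e^{|s-t|}|y_1(t)|.$$

Suppose $J>0$. Lemma 3 with $g=y_1^2$ gives a function $q$ for which $T:=\int_a^bqy_1^2$ satisfies $|T|\ge J/2$, and

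$$\int_a^b|q||y_1|^{2-j}|y_2|^j\le C\eta^jJ,\qquad j=0,1,2.$$

Consider the spectral problem

$$Y''+\bigl(\tfrac12S_\phi+\lambda q\bigr)Y=0,\qquad Y(a)=Y(b)=0.\tag{4}$$

Variation of constants, $Y=c_1y_1+c_2y_2$, gives $c_1'=\lambda qy_2Y$ and $c_2'=-\lambda qy_1Y$. The condition at $a$ holds if $c_1(a)=c_2(a)=1$. The condition at $b$ reads $c_2(b)=0$.

For $|\lambda|\le3/J$, Gronwall's inequality shows that $c_1,c_2=O(1)$. It follows that $c_1=1+O(\eta)$ and

$$c_2(b)=1-\lambda T+O(\eta).$$

By Rouché's theorem, (4) has an eigenvalue in the disk $|\lambda T-1|<1/2$. A function $F$ with $S_F=S_\phi+2\lambda q$ then takes equal values at $a$ and $b$. So $f=F\circ\phi^{-1}$ is not injective, and $|S_f|\le C|\lambda|\rho^2\le C\rho^2/J$. Theorem 1 is proved. ∎

## 4 Statement of the main result

### 4.1 Assembling the Combs

Fix $n\ge1$ and put $N:=2^{n/2}$. Define integers by $l_0=h_0=1$ and

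$$w_k:=\bigl\lceil2^{k/2-(n-k)/8}\bigr\rceil,\qquad l_{k+1}:=2h_k+3w_k,\qquad h_{k+1}:=l_k+2,\qquad 0\le k<n.$$

The numbers $s_k:=l_k+\sqrt2h_k$ satisfy $s_{k+1}=\sqrt2s_k+3w_k+2\sqrt2$, and $\sum_kw_k2^{-k/2}\le C$. Hence

$$l_k\asymp h_k\asymp2^{k/2}\quad\text{uniformly in }n.\tag{5}$$

A *cell of order $k$* is a lattice rectangle $l_k\times h_k$ whose two sides of length $l_k$ are coloured red and blue. Place a cell of order $k+1$ as $[0,l]\times[0,h]$, with the red side at the bottom, and write $w=w_k$. It contains three *teeth of order $k$* and two cells of order $k$:

| Piece | Position |
|---|---|
| red teeth | $[0,w]\times[0,h-1]$ and $[l-w,l]\times[0,h-1]$ |
| blue tooth | $[w+h_k,\,2w+h_k]\times[1,h]$ |
| new cells | $[w,\,w+h_k]\times[1,h-1]$ and $[2w+h_k,\,l-w]\times[1,h-1]$ |

The vertical sides of the new cells have length $l_k$ and take the colours of the teeth on which they lie.

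**Definition.** Start from the cell $[0,l_n]\times[0,h_n]$ and repeat the subdivision down to order $0$. The domain $D_n$ is the interior of the union of all the teeth and the horseshoe

$$\bigl([-2l_n,l_n]\times[-l_n,h_n+l_n]\bigr)\setminus\bigl((-l_n,l_n]\times(0,h_n)\bigr).$$

The two new cells are disjoint and lie in the interior of the old one. So each tooth meets the previously built pieces exactly along its base, and $D_n$ is a Jordan polygon. The red teeth grow from the lower arm of the horseshoe and the blue teeth from the upper arm. The $2^n$ cells of order $0$ are unit squares outside $D_n$.

### 4.2 The main theorem

**Theorem 2.**

(a) Every simply connected domain $D\subsetneq\mathbb C$ satisfies

$$K(D)\le\frac C{\tau(D)}\qquad\text{and}\qquad K(D)\le\frac C{\sigma(D)}.$$

(b) For the polygons $D_n$,

$$K(D_n)\asymp\frac1{\tau(D_n)}\asymp\frac1{\sigma(D_n)}\asymp2^{n/2}.$$

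Part (a) is proved in Sect. 6 and part (b) in Sect. 7.

### 4.3 Corollaries

**1.** For $0<\varepsilon\le1$ we have $\sup\{K(D):\sigma(D)\ge\varepsilon\}\asymp1/\varepsilon$, and the same holds with $\tau$ in place of $\sigma$.

*Proof.* For the lower bound take the largest $n$ for which $D_n$ is admissible. If there is none, then $\varepsilon\ge c$ and we take a disk, for which $\sigma=2$ and $\tau=1$. ∎

**2.** A point of the universal Teichmüller space at norm distance $\varepsilon$ from the Bers boundary lies within Teichmüller distance $\log(1/\varepsilon)+C$ of the origin. This is sharp up to the value of $C$.

**3.** Let two functions, harmonic on the two sides of the boundary of a quasidisk $D$, have equal nonconstant boundary values and finite Dirichlet integrals. Then the ratio of these integrals is at most $C\sigma(D)^{-2}$, and this order is attained.

*Proof.* The ratio is at most $K(D)^2$ by quasi-invariance of the Dirichlet integral [1]. In $D_n$ take a function equal to $0$ on the lower arm and the red teeth, equal to $1$ on the upper arm and the blue teeth, and linear across the bend. Its Dirichlet integral is at most $C$. Any exterior extension has integral at least $1$ over each of the $N^2$ unit cells. ∎

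## 5 Auxiliary constructions

### 5.1 Construction 1 (extremal maps of polygons)

The material of this subsection is classical [15, 16]. Let $D$ be a Jordan domain and $D^*$ its exterior on the sphere. A finite set $P\subset\partial D$ of at least four points divides $\partial D$ into *sides*. Let $K_P$ be the least dilatation of a sense-reversing quasiconformal map $\overline{D^*}\to\overline D$ that fixes each point of $P$. Suppose that $K_P>1$.

Apply Teichmüller's theorem to the doubles of the two domains, punctured at $P$. It gives integrable holomorphic quadratic differentials $\Omega^*$ on $D^*$ and $\Omega$ on $D$, real on the boundary. In their natural parameters the extremal map stretches horizontal lines by $K_P$ and preserves vertical distances. In particular the $L^1$ norms satisfy $\|\Omega\|=K_P\|\Omega^*\|$.

Up to a null set, $D^*$ is a finite union of $\Omega^*$-rectangles. Each of their horizontal trajectories $\beta$ joins two sides. The image of $\beta$ doubles to a closed trajectory, which is shortest in its free homotopy class. The double of any arc in $D$ joining the same two sides belongs to that class. Therefore the endpoints $x_0,y_0$ of $\beta$ satisfy

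$$\operatorname{dist}_\Omega(x_0,y_0)\ge K_P\,|\beta|_{\Omega^*}.\tag{6}$$

Here $\operatorname{dist}_\Omega$ is the distance on $\overline D$ defined by $|\Omega|^{1/2}$. It is continuous, since $\Omega$ has at most simple poles on the double.

**Lemma 4.** $K(D)^2\le\sup_PK_P$.

*Proof.* Suppose that the supremum $K_*$ is finite, and let $P$ increase to a dense set. By compactness we get a sense-reversing $K_*$-quasiconformal map $\overline{D^*}\to\overline D$ fixing $\partial D$ pointwise. It extends the Riemann map of $D$ to a $K_*$-quasiconformal map $\Phi$ of the sphere.

We now use the known symmetrization argument (see [13]). Let $\Psi$ be a quasiconformal map preserving the unit disk and symmetric in the unit circle, whose Beltrami coefficient outside the disk is the hyperbolic midpoint of $0$ and $\mu_\Phi$. Then $\Phi\circ\Psi^{-1}$ is $\sqrt{K_*}$-quasiconformal and takes the disk onto $D$. ∎

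### 5.2 Construction 2 (averages over chains)

We use the dyadic Whitney decomposition [14, Ch. VI]. A square $R$ of side $\ell_R$ lies at a distance between $\sqrt2\ell_R$ and $4\sqrt2\ell_R$ from the boundary. The sides of touching squares differ by a factor at most $4$. The concentric enlargements $\frac98R$ lie in the domain and have bounded overlap.

A *chain* is a finite set of Whitney squares of $D$ with connected union. It is *admissible* for a dyadic square $B$ of the plane if its union lies in $400B$ and has diameter at least $\ell_B/2$. Given numbers $u_R\ge0$, put

$$M_B:=\sup\Bigl\{\frac1{\#\mathcal C}\sum_{R\in\mathcal C}u_R:\ \mathcal C\text{ is admissible for }B\Bigr\},\qquad\sup\emptyset:=0.$$

**Lemma 5.** $\sum_BM_B^2\le C\sum_Ru_R^2$.

*Proof.* **1.** Fix a chain $\mathcal C$ of $m$ squares. We claim that at most $Cm$ dyadic squares $B$ have an admissible chain that has at most $m$ squares and shares a square $R$ with $\mathcal C$.

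For such a $B$ we have $\ell_R/400\le\ell_B\le3m4^m\ell_R$. The sides of the squares of $\mathcal C$ differ by a factor at most $4^m$. So $s=\ell_B$ takes at most $Cm$ values.

Fix $s$. Only boundedly many $B$ have all of $\mathcal C$ inside $800B$. For every other $B$, the chain $\mathcal C$ crosses $800B\setminus400B$, so its squares meeting $800B$ have total side at least $cs$. Each of them has side at most $Cs$, because $400B$ contains a Whitney square. Each therefore meets only boundedly many of the squares $800B$. Thus the number of $B$ with side $s$ is at most

$$C+C\sum_{R\in\mathcal C,\ \ell_R\le Cs}\ell_R/s .$$

Summation over dyadic $s$ proves the claim.

**2.** Take finitely many squares $B$ with $M_B>\alpha$, each with an admissible chain of average greater than $\alpha$. Select pairwise disjoint chains $\mathcal C_i$ from these greedily, in order of decreasing cardinality. By the claim, the number of squares $B$ is at most

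$$C\sum_i\#\mathcal C_i\le C\alpha^{-1}\sum_Ru_R.$$

So the sublinear map $u\mapsto M$ has weak type $(1,1)$ for the counting measures. It is also bounded on $\ell^\infty$, and the Marcinkiewicz interpolation theorem finishes the proof. ∎

## 6 Proof of the Dilatation Bound

We may assume $\tau(D)>0$. Then $D$ is a Jordan domain on the sphere [3]. By (1), Theorem 1 and Lemma 4 it suffices to show that

$$K_P\le CU^2\quad\text{for every }P.\tag{7}$$

Since $U\ge c/\tau\ge c$, we may assume $K_P>1$. We transfer the metric $|\Omega|^{1/2}$ to $D^*$ square by square, as Jones [7] does for Sobolev functions.

For the Whitney squares of $D$ put $u_R:=\ell_R\max_R|\Omega|^{1/2}$. Subharmonicity of $|\Omega|$ and Lemma 5 give

$$\sum_BM_B^2\le C\sum_Ru_R^2\le C\|\Omega\|.\tag{8}$$

### 6.1 Exterior Squares give Boundary Measures

Let $Q$ run over the Whitney squares of $D^*\setminus\{\infty\}$, with centres $z_Q$. Call $Q$ *small* if $16\ell_Q<\operatorname{diam}D$. All squares are small when $D$ is unbounded.

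For small $Q$, every circle $|z-z_Q|=r$ with $7\ell_Q\le r\le8\ell_Q$ meets $\partial D$. Choose a point of intersection as a Borel function of $r$, and let $\mu_Q$ be the image of normalized Lebesgue measure under this function. If $D$ is bounded, fix one small square that touches a non-small one, and assign its measure to all the non-small squares.

Suppose that $Q$ is small and $Q'$ touches it. Then each measure $\mu\in\{\mu_Q,\mu_{Q'}\}$ is supported within $80\ell_Q$ of $z_Q$ and satisfies

$$\mu(B)\le C\ell_B/\ell_Q\quad\text{for every dyadic square }B.\tag{9}$$

For small $Q$ define

$$m_Q:=\sum_{Q'\text{ touching }Q}\ \iint\operatorname{dist}_\Omega(x,y)\,d\mu_Q(x)\,d\mu_{Q'}(y),$$

and put $m_Q:=0$ for the other squares.

**Lemma 6.** $\sum_Qm_Q^2\le CU^2\|\Omega\|$.

*Proof.* Take distinct $x\in\operatorname{supp}\mu_Q$ and $y\in\operatorname{supp}\mu_{Q'}$. Let $\gamma$ be the hyperbolic geodesic of $D$ joining them, and let $d$ be the distance to $\{x,y\}$. For dyadic $r$ let $n_r$ be the hyperbolic length of $\{z\in\gamma:\ r/2<d<4r\}$. Exhaust $\gamma$ by compact arcs. Lemma 1, the definition of $U$ and Fatou's lemma give

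$$n_r\le CU,\qquad\sum_rr\,n_r\le CU|x-y|\le CU\ell_Q.\tag{10}$$

Consider a component of $\{z\in\gamma:\ r/2<d<4r\}$ that meets $\gamma_r$. Its diameter is at least $r/2$, and $\delta\le4r$ on it. So its hyperbolic length is at least $c$, and the number of Whitney squares meeting it is at most $C$ times that length. These squares form a chain $\mathcal C$. A geodesic has Euclidean length at most $C\ell_R$ inside a square $R$. Hence the $\Omega$-length of the component is at most $C\sum_{R\in\mathcal C}u_R$.

Let $B_r(z)$ be the half-open dyadic square of side $r$ containing $z$. The component lies within $12r$ of $x$ or within $12r$ of $y$. So $\mathcal C$ is admissible for $B_r(x)$ or for $B_r(y)$. When $r\ge\ell_Q$ it is also admissible for $B_r(z_Q)$.

Add up all the components. Use the second inequality of (10) for $r\ge\ell_Q$ and the first for $r<\ell_Q$. This gives

$$\operatorname{dist}_\Omega(x,y)\le CU\Bigl[\ \sup_{r\ge\ell_Q}\frac{\ell_Q}rM_{B_r(z_Q)}+\sum_{r<\ell_Q}\bigl(M_{B_r(x)}+M_{B_r(y)}\bigr)\Bigr].\tag{11}$$

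We integrate (11) and estimate each term in $\ell^2$ with respect to $Q$. The squares $Q$ have disjoint interiors, so for the first term

$$\sum_Q\sum_{r\ge\ell_Q}\frac{\ell_Q^2}{r^2}M_{B_r(z_Q)}^2\le\sum_BM_B^2.$$

For the term with $r=2^{-k}\ell_Q$, the Cauchy–Schwarz inequality and (9) give

$$\Bigl(\int M_{B_r(x)}\,d\mu(x)\Bigr)^2\le C2^{-k}\sum_{\ell_B=r,\ \mu(B)>0}M_B^2 .$$

For fixed $k$, each $B$ occurs here for boundedly many pairs $Q,Q'$. So this term has $\ell^2$ norm at most $C2^{-k/2}(\sum_BM_B^2)^{1/2}$. Sum over $k\ge1$ and apply (8). ∎

### 6.2 Boundary Measures give an Exterior Metric

Put

$$\varrho:=\sum_Qm_Q\,\ell_Q^{-1}\,\mathbf 1_{\frac98Q}.$$

By Lemma 6 and bounded overlap, $\iint_{D^*}\varrho^2\le CU^2\|\Omega\|$.

Let $\beta$ be a trajectory as in (6) whose closure avoids $\infty$. Almost all trajectories are of this kind. Put $v(Q):=\int\operatorname{dist}_\Omega(x_0,x)\,d\mu_Q(x)$. For touching squares we have $|v(Q)-v(Q')|\le m_Q+m_{Q'}$.

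Any two squares met by $\beta$ are joined by a sequence of distinct, consecutively touching squares met by $\beta$. For each such square $Q$, the trajectory has length at least $\ell_Q/16$ inside $\frac98Q$. So the values of $v$ at any two squares met by $\beta$ differ by at most $32\int_\beta\varrho\,|dz|$. Let these two squares tend to the endpoints of $\beta$. By continuity of $\operatorname{dist}_\Omega$ and (6),

$$32\int_\beta\varrho\,|dz|\ge K_P\,|\beta|_{\Omega^*}.$$

The length–area inequality in each $\Omega^*$-rectangle now gives

$$K_P^2\|\Omega^*\|\le C\iint_{D^*}\varrho^2\le CU^2\|\Omega\|=CU^2K_P\|\Omega^*\|.$$

This is (7), and part (a) is proved. ∎

## 7 Proof for the Combs

In view of part (a) and (1), it suffices to show that $K(D_n)\ge cN$ and $\sigma(D_n)\ge c/N$.

### 7.1 The Dilatation is Large

In each of the $N^2$ unit cells take the unit segments joining the red side to the blue side. The family of all these segments has modulus $N^2$.

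There is a $K(D_n)^2$-quasiconformal reflection in $\partial D_n$. It takes the segments to curves in $D_n$ joining red teeth to blue teeth. Each such curve passes through the bend of the horseshoe, so its length is at least $2l_n$. The area of $D_n$ is at most $Cl_n^2$. The reflected family therefore has modulus at most $C$, whence $K(D_n)^2\ge cN^2$.

### 7.2 The Inner Radius is Large

**Paths to the Base Point.** Let $z_0:=-\frac32l_n+\frac i2h_n$. We claim that every $z\in D_n$ is joined to $z_0$ by a path $\zeta(s)$ of length at most $CN$, parametrized by arc length from $z$, such that

$$\delta(\zeta(s))\ge cs\quad(s\le1),\qquad\delta(\zeta(s))\ge c\,s^{5/4}N^{-1/4}\quad(s\ge1).\tag{12}$$

For $z$ in the horseshoe this is clear. Let $z$ lie in a tooth of order $k$. Go straight to the nearest point of the tooth that is at distance $w_k/2$ from its boundary. Along this segment $\delta\ge s/\sqrt2$. Then follow the axis of the tooth through its base up to the axis of the piece that carries it. Follow that axis in turn, and continue in this way to the horseshoe.

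While the path subsequently runs in a tooth of order $j$, we have $s\le C2^{j/2}$ by (5), and

$$\delta\ge cw_j\ge c\max\bigl(1,\,(2^{j/2})^{5/4}N^{-1/4}\bigr).$$

In the horseshoe the path can be kept at distance $cN$ from the boundary. This proves (12).

**Displacement of Points.** Let $|S_f|\le\varepsilon\rho^2$ in $D_n$, where $\varepsilon=c_0/N$ and $c_0$ is a small absolute constant. Compose $f$ with a Möbius map so that it has the same $2$-jet as the identity at $z_0$.

Fix $z\in D_n$. Let $Y\not\equiv0$ solve $Y''+\frac12S_fY=0$ with $Y(z)=0$. The function $\xi(\zeta):=\zeta-Y(\zeta)/Y'(\zeta)$ satisfies

$$\xi'=-\tfrac12S_f\,(\zeta-\xi)^2,\qquad\xi(z)=z,\qquad\xi(z_0)=f(z).$$

Near $s=0$ we have $|\xi(\zeta(s))-z|\le s$. As long as this inequality holds, (12) gives

$$|\xi(\zeta(s))-z|\le2\varepsilon\int_0^s\frac{t^2\,dt}{\delta(\zeta(t))^2}\le\begin{cases}C\varepsilon s,&s\le1,\\ C\varepsilon N,&s\ge1.\end{cases}$$

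For small $c_0$ the right-hand side is at most $\min(s,1)/10$. So the inequality persists along the whole path, and $|f(z)-z|\le1/10$ throughout $D_n$.

**Injectivity.** If $f(p)=f(p')$, then $|p-p'|\le1/5$. Both points therefore lie in an open $2\times2$ square centred at a lattice point. The intersection $D'$ of this square with $D_n$ is a square, a domino or an L-shaped hexagon, since $D_n$ is a Jordan lattice polygon.

By Ahlfors' theorem these three shapes have inner radii at least some absolute $\sigma_0>0$. Also $\rho_{D_n}\le\rho_{D'}$. So for $c_0<\sigma_0$ the function $f$ is injective in $D'$, and $p=p'$. Thus $\sigma(D_n)\ge c_0/N$, and part (b) is proved. ∎

## 8 Conclusion

The theorems of Gehring and Astala–Gehring hold with a dilatation inversely proportional to the inner radius, and with no bound of smaller order. The best numerical factors in Theorems 1 and 2 remain to be found.
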